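\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\tmix}{\tau_{\rm mix}}
\newcommand{\trel}{\tau_{\rm rel}}
\newcommand{\bs}{\beta_{\mathrm{L}}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{Cutoff and limit profiles for the Swendsen--Wang dynamics\\ on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide whether the Swendsen--Wang (SW) dynamics for the $q$-state mean-field Potts model has cutoff, for every $q\ge2$ and every inverse temperature $\beta$ at which its mixing time is unbounded. Blanca and Song proved cutoff at time $c(\beta,q)\log n$ for $\beta>q$, and asked what happens at the two dynamical critical points. At the upper one, $\beta=q\ge3$, we prove cutoff with a bounded window at the strictly later time $\big(c(q,q)+\frac1{3\log(2-2/q)}\big)\log n$. There is no cutoff at the lower critical point, between the two points, or for the critical Ising model. In all five regimes we identify the limit profile of the total variation distance. In particular, we obtain the leading constants in the known $n^{1/3}$ and $n^{1/4}$ critical mixing times, in terms of explicit one-dimensional diffusions.
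\end{abstract}

\section{Introduction}

The mean-field ferromagnetic Potts model with $q\ge2$ spins and inverse temperature $\beta>0$ is the distribution
\[
\mu(\sigma)\propto\exp\Big(\frac\beta n\,\big|\{\{u,w\}:u\ne w,\ \sigma(u)=\sigma(w)\}\big|\Big),\qquad \sigma:[n]\to[q].
\]
A standard way of sampling from it is the \emph{Swendsen--Wang (SW) dynamics}~\cite{SW}, which updates a configuration $X_t$ in two steps.
\begin{enumerate}
\item \emph{Percolation.} Join each pair of vertices of equal spin independently with probability $p=1-e^{-\beta/n}$.
\item \emph{Coloring.} Give each resulting component an independent uniform spin. This is $X_{t+1}$.
\end{enumerate}
These steps are the two conditional distributions of the Edwards--Sokal coupling~\cite{ES}. The transition matrix $P$ is therefore reversible for $\mu$ and has nonnegative eigenvalues. Write
\[
d(t)=\max_\sigma\tv{P^t(\sigma,\cdot)-\mu},\qquad \tmix(\varepsilon)=\min\{t:d(t)\le\varepsilon\},\qquad\tmix=\tmix(1/4),
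\]
and let $\trel$ be the inverse spectral gap. The chain has \emph{cutoff} if $\tmix(\varepsilon)-\tmix(1-\varepsilon)=o(\tmix)$ for each fixed $\varepsilon\in(0,1)$.

Let $\bs=\inf_{w>0}\{w+qw/(e^w-1)\}$, so that $\bs<q$ for $q\ge3$ and $\bs=2$ for $q=2$. Long, Nachmias, Ning and Peres~\cite{LNNP}, Galanis, \v Stefankovi\v c and Vigoda~\cite{GSV}, and Gheissari, Lubetzky and Peres~\cite{GLP} showed that
\[
\tmix=\begin{cases}
\Theta(1)&\text{if }\beta<\bs;\\
\Theta(n^{1/4})&\text{if }\beta=q=2;\\
\Theta(n^{1/3})&\text{if }\beta=\bs,\ q\ge3;\\
e^{\Omega(n)}&\text{if }\bs<\beta<q;\\
\Theta(\log n)&\text{if }\beta\ge q,\ (q,\beta)\ne(2,2).
\end{cases}
\]
Blanca and Song~\cite{BS} then proved cutoff for $\beta>q$. To state its location, let $\theta(\lambda)$ be the largest root of $1-\theta=e^{-\lambda\theta}$ and put
\[
g(x)=x\,\theta(\beta x),\qquad F(x)=\frac1q+\Big(1-\frac1q\Big)g(x).
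\]
Let $a$ be the largest fixed point of $F$ in $[1/q,1]$, and let $\rho=F'(a)$. Their cutoff is at $c(\beta,q)\log n$, where $c(\beta,q)=1/(2\log(1/\rho))$. They left the dynamical critical points $\beta=q$ and $\beta=\bs$ open, expecting no cutoff at the latter. We settle both, together with all the other cases in which the mixing time is unbounded.

\begin{theorem}\label{thm:main}
Let $q\ge2$ and $\beta\ge\bs$. The SW dynamics has cutoff if and only if $\beta\ge q$ and $(q,\beta)\ne(2,2)$. Moreover, for each fixed $\varepsilon\in(0,1)$,
\[
\tmix(\varepsilon)=\begin{cases}
c(\beta,q)\log n+O(1)&\text{if }\beta>q;\\[2pt]
\Big(c(q,q)+\dfrac1{3\log(2-2/q)}\Big)\log n+O(1)&\text{if }\beta=q\ge3;\\[6pt]
(s_q(\varepsilon)+o(1))\,n^{1/3}&\text{if }\beta=\bs,\ q\ge3;\\[2pt]
(s_2(\varepsilon)+o(1))\,n^{1/4}&\text{if }\beta=q=2,
\end{cases}
\]
where the functions $s_q:(0,1)\to(0,\infty)$ are strictly decreasing.
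\end{theorem}

The first line is the theorem of~\cite{BS}. The second shows that the cutoff constant jumps at $\beta=q$; for $q=3$ it jumps from about $2.55$ to about $3.71$.

We deduce Theorem~\ref{thm:main} from asymptotics for $d(t)$ itself, which are new also for $\beta>q$. For a fixed point $z>1/q$ of $F$, set
\begin{equation}\label{eq:v}
v(z)=\big(1+F'(z)\big)\,\frac{q-1}q\cdot\frac b{1-\beta b},\qquad\text{where } b=\frac{1-z}{q-1}.
\end{equation}
For $\beta>\bs$ let $\varsigma^2=v(a)/(1-\rho^2)$. For a real random variable $W$, let $\cD(W)$ be the total variation distance between $W+\varsigma Z$ and $\varsigma Z$, where $Z$ is an independent standard normal. The random variables $W_x,W_z^*$ and the function $\Xi$ below do not depend on $n$. They are defined in Sections~\ref{sec:drift} and~\ref{sec:main}.

\begin{theorem}\label{thm:profile}
The following hold as $n\to\infty$, uniformly in $t$ in (i) and (ii), and for each fixed $s>0$ in (iii)--(v).
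\begin{enumerate}
\item[(i)] If $\beta>q$, then $d(t)=\sup_x\cD\big(\sqrt n\rho^t\,W_x\big)+o(1)$.
\item[(ii)] If $\beta=q\ge3$, then $d(t)=\sup_z\cD\big(\sqrt n\rho^t\,\Xi(n^{-1/3}W_z^*)\big)+o(1)$.
\item[(iii)] If $\bs<\beta<q$, then $d(\lfloor s\trel\rfloor)=w_ne^{-s}+o(1)$. Here $w_n\ge1/2$ is the larger of the $\mu$-probabilities of the ordered and the disordered phase.
\item[(iv)] If $\beta=\bs$ and $q\ge3$, then
\[
d(\lfloor sn^{1/3}\rfloor)\to\Pr\Big(\cT>\big(F''(a)^2v(a)/4\big)^{1/3}s\Big),
\]
where $\cT$ is the passage time from $+\infty$ to $-\infty$ of the diffusion $dZ_s=-Z_s^2\,ds+dB_s$.
\item[(v)] If $\beta=q=2$, then $d(\lfloor sn^{1/4}\rfloor)\to\sup_{u\ge0}\tv{p_s(u,\cdot)-\varpi}$, where $p_s$ is the transition kernel of
\begin{equation}\label{eq:sde}
dV_s=(3-V_s^{4/3})\,ds+\sqrt{18V_s}\,dB_s
\end{equation}
on $[0,\infty)$, and $\varpi(du)\propto u^{-2/3}\exp(-u^{4/3}/12)\,du$.
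\end{enumerate}
\end{theorem}

The proof of (i) also gives the profile for a fixed start. From a monochromatic configuration, for example, the distance is $\operatorname{erf}\big(\sqrt n\rho^t\psi(1)/(\sqrt8\,\varsigma)\big)+o(1)$, where $\psi(1)=\lim_k\rho^{-k}(F^k(1)-a)$.

On lattices, Nam and Sly~\cite{NS} proved cutoff for the SW dynamics at high temperature. For the mean-field Glauber dynamics, Cuff et al.~\cite{CDL} proved cutoff below $\bs$ and its absence at $\bs$. Recent work treats the Glauber dynamics at low temperature~\cite{KL} and the systematic scan~\cite{BR}. The SW dynamics near the unstable fixed point of $F$ is studied in~\cite{BGZ}.

We end with a description of the proof. A general inequality (Lemma~\ref{lem:proj}) reduces the problem to the chain of spin proportions, with error $O(\sqrt n(1-1/q)^t)$. We then find the weak scaling limit of that chain in each regime and upgrade it to total variation. At $\beta=q$, critical percolation moves a balanced configuration by order $n^{-1/3}$. After a bounded number of steps this displacement grows by a factor $2-2/q$ per step, which accounts for the extra term in Theorem~\ref{thm:main}.

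Several ingredients come from earlier work. The function $F$, the instability of $1/q$ at $\beta=q$, and the device of waiting until all giant components take one spin are from~\cite{GSV}. Smoothing by isolated vertices, and a local bound at scale $n^{5/8}$ for the critical Ising model, are from~\cite{LNNP}. Lemma~\ref{lem:proj} refines the path coupling of~\cite{CDFR}, and the comparison of $1-1/q$ with $\rho$ is used in~\cite{BS}. Lemma~\ref{lem:smooth} is an interpolation argument in the spirit of~\cite{RR}. The diffusion limits require the mean size of the giant component to high precision, and we obtain it from an identity of R\'ath~\cite{Rath}. No earlier mixing time bound is used.

\begin{remark}
We do not identify the maximizing initial states in (i), (ii) and (v), nor the growth rate of $\trel$ in (iii). For $\beta<\bs$ the mixing time is bounded, and we do not study that range.
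\end{remark}

\section{Preliminaries}

Constants $c,C>0$ may depend on $q$ and $\beta$ and may change from line to line. We take $n$ large, write $\Rightarrow$ for weak convergence, and write $\|\cdot\|$ for the maximum norm.

\subsection{Random graph lemmas}

Consider $G(m,p)$ with $\lambda=mp$ bounded. If $\lambda>1$, we call its largest component the \emph{giant} and denote its size by $L$. Otherwise we put $L=0$. All other components are \emph{small}, and $R_k$ is the sum of the $k$-th powers of their sizes. Let $\theta=\theta(\lambda)$ and $\lambda_*=\lambda(1-\theta)$. The next lemma collects known results; Appendix~\ref{app} gives the sources.

\begin{lemma}\label{lem:rg}\
\begin{enumerate}
\item[(a)] With $\gamma=\max\{|\lambda-1|,m^{-1/3}\}$, we have $\E(L-\theta m)^4+\E R_2^2\le C(m/\gamma)^2$ and $\E R_3\le Cm/\gamma^3$.
\item[(b)] If $|\lambda-1|^3m\to\infty$, then $R_2\sim m(1-\theta)/(1-\lambda_*)$ in probability. If also $\lambda>1$, then $L$ is asymptotically normal with mean $\theta m$ and variance $m\theta(1-\theta)/(1-\lambda_*)^2$.
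\item[(c)] If $m\to\infty$ and $m^{1/3}(\lambda-1)\to z$, the ordered component sizes divided by $m^{2/3}$ converge weakly in $\ell^2$ to a sequence $\zeta(z)$. The variable $\zeta_1(z)$ has unbounded support.
\end{enumerate}
\end{lemma}

\begin{lemma}[R\'ath~\cite{Rath}]\label{lem:rath}
Let $p=1-e^{-\beta/n}$, let $ny_1,ny_2,\dots$ be the component sizes of $G(xn,p)$, and put $\varphi(y)=y\,(e^{\beta y}(x-y)-x)$. Then $\E\sum_j\varphi(y_j)=-x/n$.
\end{lemma}
\begin{proof}
Let $\mathcal C(u)$ be the component of $u$, and let $w\ne u$. If $w\notin S$, then $(1-p)^{-|S|}\Pr(\mathcal C(u)=S)$ is the probability that $S$ is the component of $u$ once $w$ is deleted. Hence $\E[(1-p)^{-|\mathcal C(u)|};\,w\notin\mathcal C(u)]=1$. Sum over $u$ and $w$, divide by $n^2$, and subtract $x\sum_jy_j=x^2$.
\end{proof}

\subsection{Drift function}\label{sec:drift}

Most of the first fact is in~\cite{GSV}, and the second is classical linearization at a fixed point. Both are proved in Appendix~\ref{app}.

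\begin{fact}\label{fact:F}
The function $g$ is Lipschitz and vanishes on $[0,1/\beta]$. For $x>1/\beta$ it is smooth, and
\[
\beta(x-g(x))<1,\qquad g'(x)=\frac{\theta(\beta x)}{1-\beta(x-g(x))}>1,\qquad g''(x)<0.
\]
Also $g(1/\beta+u)=2u-\frac23\beta u^2+O(u^3)$ as $u\downarrow0$. The fixed points of $F$ in $(1/q,1]$ are as follows.
\begin{enumerate}
\item If $\beta\ge q$ and $(q,\beta)\ne(2,2)$, there is only $a$, and $\rho<1$.
\item If $\bs<\beta<q$, there are two, $a_*<a$, and $F'(a_*)>1>\rho$.
\item If $\beta=\bs$ and $q\ge3$, there is only $a$. Here $\rho=1$, and $F(y)<y$ for all other $y\in(1/q,1]$.
\end{enumerate}
In each case $a<1$ and $\rho>1-1/q$.
\end{fact}

In case 2, the ordered phase is the set of configurations in which some spin has frequency at least $a_*$. The disordered phase is its complement.

\begin{fact}\label{fact:lin}
Let $\beta>\bs$. The limit $\psi(y)=\lim_k\rho^{-k}(F^k(y)-a)$ exists locally uniformly on $\{y:F^k(y)\to a\}$. It has the sign of $y-a$, and $\psi\circ F=\rho\psi$.

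If $\beta=q\ge3$ and $\Lambda=2-2/q$, then $H(w)=\lim_kF^k(1/q+\Lambda^{-k}w)$ exists locally uniformly on $(0,\infty)$. It takes values in $(1/q,a)$ and tends to $a$ as $w\to\infty$.
\end{fact}

We define $\Xi=-\psi\circ H$. It is positive and continuous, tends to $0$ at infinity, and satisfies $\Xi(\Lambda w)=\rho\,\Xi(w)$.

\subsection{One step of the dynamics}

Let $\cS$ be the set of probability vectors $x$ with $x_1\ge\dots\ge x_q$, and let $\alpha(\sigma)\in\cS$ list the spin frequencies of $\sigma$. Then $A_t=\alpha(X_t)$ is a reversible Markov chain. We denote its kernel by $Q$, its stationary law by $\pi$, and its worst-case distance to stationarity by $\bar d(t)$. Let $Y_t$ be the first coordinate of $A_t$, and put
\[
\kappa(y)=\Big(y,\frac{1-y}{q-1},\dots,\frac{1-y}{q-1}\Big),\quad \uu=\kappa(1/q),\quad A_t^\perp=A_t-\kappa(Y_t),\quad \xi_{t+1}=\sqrt n\,(Y_{t+1}-F(Y_t)).
\]
For $\omega\in[q]^q$, let $\Phi_\omega(x)$ be the decreasing rearrangement of $\uu+\sum_ig(x_i)(e_{\omega_i}-\uu)$, where $e_j$ is the $j$-th unit vector. Each $\Phi_\omega$ is continuous.

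Call $\omega$ \emph{merging} if its entries are all equal. A uniform $\omega$ is merging with probability $q^{1-q}$. For merging $\omega$, the last $q-1$ coordinates of $\Phi_\omega(x)$ equal
\begin{equation}\label{eq:merge}
\frac1q\sum_i(x_i-g(x_i))\le\min\{1/q,1/\beta\}.
\end{equation}
If $\beta x_2\le1$, then $\Phi_\omega(x)=\kappa(F(x_1))$ for every $\omega$, so~\eqref{eq:merge} applies to every $\omega$.

\begin{lemma}\label{lem:step}
Let $\gamma(x)=\max\{n^{-1/3},\min_i|\beta x_i-1|\}$. A step from $A_0=x$ can be coupled with a uniform $\omega\in[q]^q$ so that
\[
\E\|A_1-\Phi_\omega(x)\|^4\le C(n\gamma(x))^{-2}\le Cn^{-4/3}.
\]
\end{lemma}
\begin{proof}
Let $L^{(i)}$ and $\omega_i$ be the size and the new spin of the giant of class $i$. If there is no giant, draw $\omega_i$ independently. The new vector of spin frequencies is
\begin{equation}\label{eq:decomp}
\uu+\frac1n\sum_iL^{(i)}(e_{\omega_i}-\uu)+\frac1n\sum_{\mathcal C\text{ small}}|\mathcal C|\,(e_{\mathrm{spin}(\mathcal C)}-\uu).
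\end{equation}
Given the graph, the terms of the last sum are independent and centered, so its fourth moment is at most $C(\sum|\mathcal C|^2)^2$. For $m=nx_i$ we have $m\theta(mp)=ng(x_i)+O(1)$. Apply Lemma~\ref{lem:rg}(a) to each class, and note that sorting is $1$-Lipschitz.
\end{proof}

\begin{lemma}\label{lem:clt}
Let $z>1/q$ be a fixed point of $F$.
\begin{enumerate}
\item[(a)] For $A_0$ in a small fixed neighborhood of $\kappa(z)$, we have $\E\xi_1^4\le C$ and $|\E\xi_1|\le C/\sqrt n$.
\item[(b)] If $A_0\to\kappa(z)$, then $(\xi_1,\sqrt nA_1^\perp)\Rightarrow(\sqrt{v(z)}\,Z,G)$. Here $G$ is independent of $Z$, and its law does not depend on the sequence of initial states.
\end{enumerate}
Likewise, if $\beta<q$ and $A_0\to\uu$, then $\sqrt n(A_1-\uu)$ has a weak limit that does not depend on the sequence.
\end{lemma}
\begin{proof}
With $b$ as in~\eqref{eq:v}, the equation $F(z)=z$ reads $z-g(z)=b$. Thus $\beta z>1>\beta b$, and only the first class has a giant. By symmetry we may give it spin $1$. Except with probability $O(n^{-2})$, the first coordinate of~\eqref{eq:decomp} is then the largest.

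The fourth moment bound is Lemma~\ref{lem:step}. For the mean, apply Lemma~\ref{lem:rath} with $x=Y_0$. We have $|\varphi(y)|\le Cy^2$, so the small components contribute $O(1/n)$. Also
\begin{equation}\label{eq:phi}
\varphi(g(x))=0,\qquad\varphi'(g(x))=-g(x)e^{\beta g(x)}\big(1-\beta(x-g(x))\big)<0 .
\end{equation}
Expanding $\varphi(L/n)$ about $g(x)$ and using $\E(L/n-g(x))^2=O(1/n)$ gives $\E L/n=g(x)+O(1/n)$. This proves (a).

For (b), let $\chi=b/(1-\beta b)$. By Lemma~\ref{lem:rg}, each of the $q$ classes has $R_2\sim\chi n$ and $R_3=O(n)$ in probability. Apply Lyapunov's central limit theorem conditionally on the graph. It shows that $\sqrt n$ times the last term of~\eqref{eq:decomp} tends to a centered Gaussian vector with covariances $\chi(1_{i=j}-1/q)$, independent of the fluctuation of $L$. This vector is isotropic on the hyperplane of zero sum, so its component along $e_1-\uu$ is independent of the orthogonal component. The orthogonal component has first coordinate $0$, and sorting its other coordinates gives $G$. The giant moves~\eqref{eq:decomp} only along $e_1-\uu$. The limiting variance of $\xi_1$ is therefore
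\[
\frac{q-1}q\chi+\Big(\frac{q-1}q\Big)^2\frac{\theta(\beta z)\,b}{(1-\beta b)^2}=v(z).
\]
The last assertion follows from the same central limit theorem, with $b=1/q$ and no giant.
\end{proof}

\section{Proof of main result: cutoff when $\beta\ge q$}\label{sec:main}

We state four lemmas and derive Theorem~\ref{thm:profile}(i) and (ii) from them. The first two hold for all $q$ and $\beta$ and are proved in Section~\ref{sec:proj}.

\begin{lemma}\label{lem:proj}
For every configuration $\sigma$ and every $t\ge1$,
\[
0\le\tv{P^t(\sigma,\cdot)-\mu}-\tv{Q^t(\alpha(\sigma),\cdot)-\pi}\le C\sqrt n\,(1-1/q)^t.
\]
\end{lemma}

The error tends to $0$ if $t\gg\log n$. Since $\rho>1-1/q$, it also tends to $0$ if $\sqrt n\rho^t$ stays bounded. At all such times we may replace $d$ by $\bar d$.

\begin{lemma}\label{lem:smooth}
Let $\nu_n$ and $\nu_n'$ be the laws of $A_1$ under two arbitrary initial distributions, and fix $x\in\cS$. If $\sqrt n(A_1-x)$ has weak limits $\nu$ and $\nu'$ under these laws, then $\tv{\nu_n-\nu_n'}\to\tv{\nu-\nu'}$.
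\end{lemma}

The other two lemmas are proved in Section~\ref{sec:conv}. Let $\cB=\{x\in\cS:\beta x_2\le1,\ F^k(x_1)\to a\}$.

\begin{lemma}\label{lem:well}
Let $\beta>\bs$. Suppose $A_0\to x\in\cB$, $t_n\le n$ and $\sqrt n\rho^{t_n}\to r\in[0,\infty)$. Then
\[
\sqrt n\,(Y_{t_n}-a,\,A_{t_n}^\perp)\Rightarrow(r\psi(x_1)+\varsigma Z,\,G),
\]
with $Z$ and $G$ as in Lemma~\ref{lem:clt} for $z=a$.
\end{lemma}

For $\beta=q$ put $U_t=Y_t-1/q$ and $f(u)=F(1/q+u)-1/q$. Then $f$ is increasing and concave, and $f(u)=\Lambda u+O(u^2)$.

\begin{lemma}\label{lem:escape}
Let $\beta=q\ge3$ and $k_n=\lfloor\log n/(3\log\Lambda)\rfloor$. For every $\delta>0$ there is $k$ such that, for large $n$ and any initial state, the following hold with probability at least $1-\delta$:
\[
U_k\ge n^{-1/3},\qquad\|A_{k_n}^\perp\|\le n^{-1/5},\qquad\Big|\log\frac{U_t}{f^{t-s}(U_s)}\Big|\le\delta\quad\text{for all }k\le s\le t\le k_n.
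\]
\end{lemma}

We also use two elementary properties of $\cD$. First, $|\cD(W)-\cD(W')|\le\E\min\{1,|W-W'|/\varsigma\}$. Second, $\cD(W)\to1$ when $|W|\to\infty$ in probability.

\subsection{The case $\beta>q$}

For $x\in\cS$ let $\mathsf x_0=x$ and $\mathsf x_k=\Phi_{\omega^k}(\mathsf x_{k-1})$, where the $\omega^k$ are independent and uniform. Let $\tau$ be the first $k$ for which $\omega^k$ is merging. Since $\beta>q$, we have $F^k\to a$ on all of $[1/q,1]$. By~\eqref{eq:merge}, for $k\ge\tau$ we have $\mathsf x_k\in\cB$ and $\mathsf x_{k+1}=\kappa(F(\mathsf x_{k,1}))$. Hence
\[
W_x:=\lim_k\rho^{-k}(\mathsf x_{k,1}-a)
\]
exists, and it equals $\rho^{-k}\psi(\mathsf x_{k,1})$ for every $k\ge\tau$. As $|W_x|\le C\rho^{-\tau}$ and $\tau$ is geometric, the family $\{W_x\}$ is tight.

\begin{proof}[Proof of Theorem~\ref{thm:profile}(i)]
Suppose $A_0\to x$, $t_n\le n$ and $\sqrt n\rho^{t_n}\to r<\infty$. Lemma~\ref{lem:step} gives $A_k\Rightarrow\mathsf x_k$ for fixed $k$. Applying Lemma~\ref{lem:well} from time $k$ and then letting $k\to\infty$, we obtain
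\begin{equation}\label{eq:weak}
\sqrt n\,(Y_{t_n}-a,\,A_{t_n}^\perp)\Rightarrow(rW_x+\varsigma Z,\,G),
\end{equation}
with $W_x,Z,G$ independent. For $t_n=n$ the limit is $(\varsigma Z,G)$ for every $x$. By compactness that convergence is uniform in the initial state, so $(\varsigma Z,G)$ is also the limit under $\pi=\pi Q^n$.

Lemma~\ref{lem:smooth} now gives $\tv{Q^{t_n}(A_0,\cdot)-\pi}\to\cD(rW_x)$. Every $x\in\cS$ is a limit of states, and every sequence of worst states has a convergent subsequence. Therefore
\[
d(t_n)\to\Psi(r):=\sup_x\cD(rW_x).
\]
By tightness $\Psi$ is continuous, and $\Psi(0)=0$. For $x=e_1$ we have $W_x=\psi(1)>0$, so $\Psi(r)\to1$ as $r\to\infty$. Since $d$ is nonincreasing, the convergence extends to $r=\infty$ and to $t_n>n$. Passing to subsequences gives uniformity in $t$.
\end{proof}

\subsection{The case $\beta=q\ge3$}

We first describe the dynamics inside the critical window. Define a Markov chain $\mathsf z_k$ on nonincreasing vectors in $\mathbb R^q$ with zero sum. From $z$ it moves to the decreasing rearrangement of
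\[
q^{-2/3}\sum_{i=1}^q\sum_{j\ge1}\zeta^{(i)}_j\,(e_{s_{ij}}-\uu).
\]
Here the $\zeta^{(i)}$ are independent copies of $\zeta(q^{2/3}z_i)$, and the $s_{ij}$ are independent uniform spins. Random coloring is a continuous map from $\ell^2$ to $L^2$. So by Lemma~\ref{lem:rg}(c), if $n^{1/3}(A_0-\uu)\to z$, then $n^{1/3}(A_k-\uu)$ converges in finite-dimensional distributions to $\mathsf z_k$ started at $z$.

Pass to this limit in Lemma~\ref{lem:escape}. With probability at least $1-\delta$, we have $\mathsf z_{k,1}\ge1$ and the sequence $\log(\Lambda^{-t}\mathsf z_{t,1})$, $t\ge k$, oscillates by at most $\delta$. Hence
\[
W_z^*:=\lim_t\Lambda^{-t}\mathsf z_{t,1}
\]
exists in $(0,\infty)$ almost surely. Since $k$ does not depend on $z$, the family $\{1/W_z^*\}$ is tight.

\begin{proof}[Proof of Theorem~\ref{thm:profile}(ii)]
Let $b_n=\Lambda^{k_n}n^{-1/3}\in(1/\Lambda,1]$ and $r_n=\sqrt n\rho^{t_n-k_n}$. Suppose $b_n\to b$, $r_n\to r<\infty$ and $t_n\le n$. Along a subsequence, either $n^{1/3}(A_0-\uu)$ converges to some $z$, or $n^{1/3}U_0\to\infty$.

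In the first case, write $U_s=\Lambda^{-(k_n-s)}\cdot b_n\Lambda^{-s}n^{1/3}U_s$. For fixed $s\ge1$, Fact~\ref{fact:lin} gives $F^{k_n-s}(Y_s)\Rightarrow H(b\Lambda^{-s}\mathsf z_{s,1})$, where $H(0)=1/q$. Apply Lemma~\ref{lem:escape}, and let $s\to\infty$ and $\delta\to0$. This yields $A_{k_n}\Rightarrow\kappa(H(bW_z^*))$, which lies in $\cB$. By Lemma~\ref{lem:well}, \eqref{eq:weak} holds with $-\Xi(bW_z^*)$ in place of $W_x$.

In the second case, note that $g(x_q)=0$ for every $x\in\cS$, and that some spin is missing from $\omega_1,\dots,\omega_{q-1}$. So the smallest coordinate of $\Phi_\omega(x)$ is at most $(1-g(x_1))/q$, and the largest is at least $1/q+c(x_1-1/q)$. By Lemma~\ref{lem:step}, $n^{1/3}U_s\to\infty$ in probability for each fixed $s$. Since $F$ is increasing, $H(\infty)=a$ and $F^k(1)\to a$, we get $F^{k_n-s}(Y_s)\to a$. Lemma~\ref{lem:escape} gives $A_{k_n}\to\kappa(a)$ in probability, and~\eqref{eq:weak} holds with $0$ in place of $W_x$.

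Exactly as in part (i), it follows that
\[
d(t_n)\to\Psi(r,b):=\sup_z\cD\big(r\,\Xi(bW_z^*)\big).
\]
The function $\Xi$ is continuous on $(0,\infty]$ and $\{1/W_z^*\}$ is tight, so $\Psi$ is continuous. Also $\Psi(0,b)=0$. Since $\Xi>0$ on $(0,\infty)$, we have $\Psi(r,b)\to1$ as $r\to\infty$, uniformly in $b\in[1/\Lambda,1]$. Monotonicity of $d$ now gives, uniformly in $t$,
\begin{equation}\label{eq:crit}
d(t)=\Psi(\sqrt n\rho^{t-k_n},b_n)+o(1).
\end{equation}
This is the claim, because $\rho^{-k_n}\Xi(b_nw)=\Xi(n^{-1/3}w)$.
\end{proof}

\subsection{Mixing times}

Parts (iii) and (iv) of Theorem~\ref{thm:profile} are proved in Section~\ref{sec:below}, and part (v) in Section~\ref{sec:ising}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\beta>q$, the distance $d(t)$ is near $1$ when $\sqrt n\rho^t$ is large and near $0$ when it is small. This gives the first line. In the same way~\eqref{eq:crit} gives $\tmix(\varepsilon)=k_n+c(q,q)\log n+O(1)$ for $\beta=q\ge3$. Both cases have cutoff.

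We show below that the profiles in (iv) and (v) are continuous and decrease from $1$ to $0$, strictly as long as they are positive. Taking $s_q$ to be their inverses gives the last two lines. Since $s_q(1/4)>s_q(3/4)$, there is no cutoff in these cases.

Finally let $\bs<\beta<q$. By (iii), $\tmix(\varepsilon)=(\log(w_n/\varepsilon)+o(1))\trel$ for $\varepsilon<1/2$. So $\tmix(1/8)-\tmix(1/4)$ has order $\tmix$, and there is no cutoff.
\end{proof}

\section{Convergence to the ordered phase}\label{sec:conv}

For $\beta>\bs$ let $\cO=\{x\in\cS:\|x-\kappa(a)\|\le\eta\}$. Choose $\eta$ so small that Lemma~\ref{lem:clt}(a) applies on $\cO$, and that $\beta x_2<1<\beta x_1$ and $F'(x_1)\le\rho'$ on $\cO$ for some $\rho'<1$. By Lemma~\ref{lem:step},
\begin{equation}\label{eq:stayO}
Q(x,\cO^c)\le Cn^{-2}\qquad(x\in\cO).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:well}]
By Lemma~\ref{lem:step} and~\eqref{eq:merge}, $A_k\to\kappa(F^k(x_1))$ in probability for each fixed $k\ge1$. Since $\psi\circ F=\rho\psi$, we may therefore assume $A_0\in\cO$. By~\eqref{eq:stayO}, the chain then stays in $\cO$ until time $t_n$ with probability $1-o(1)$.

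Let $D_t=\sqrt n(Y_t-F^t(Y_0))$ if $A_0,\dots,A_{t-1}\in\cO$, and let $D_t=0$ otherwise. Then $|D_{t+1}|\le\rho'|D_t|+|\xi_{t+1}|1_{A_t\in\cO}$, so $\sup_t\E D_t^2\le C$. It follows that $A_{t_n-j}\to\kappa(a)$ in probability for each fixed $j$. By the mean value theorem, for fixed $k$,
\[
D_{t_n}=\rho^kD_{t_n-k}+\sum_{j=0}^{k-1}\rho^j\xi_{t_n-j}+o(1)\quad\text{in probability.}
\]
Apply Lemma~\ref{lem:clt}(b) conditionally at each of the last $k$ steps. The variables $\xi_{t_n-k+1},\dots,\xi_{t_n}$ and $\sqrt nA_{t_n}^\perp$ converge jointly to $k$ centered normals of variance $v(a)$ and $G$, all independent. Letting $k\to\infty$ gives $(D_{t_n},\sqrt nA^\perp_{t_n})\Rightarrow(\varsigma Z,G)$. Finally, $\sqrt n(F^{t_n}(Y_0)-a)\to r\psi(x_1)$ by Fact~\ref{fact:lin}.
\end{proof}

The next fact starts the escape from $\uu$. It is used again for $q=2$.

\begin{fact}\label{fact:kick}
Let $\beta=q\ge2$. For every $K$ there is $c_K>0$ such that $\Pr(U_1\ge Kn^{-1/3})\ge c_K$ for large $n$ and any initial state.
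\end{fact}
\begin{proof}
The percolated graph contains a copy of $G(\lceil n/q\rceil,p)$. By Lemma~\ref{lem:rg}(c), it has a component of size at least $2Kn^{2/3}$ with probability bounded below. With conditional probability at least $1/q$, this component receives a spin that is most frequent among the other vertices. Then $U_1\ge(1-1/q)\,2Kn^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:escape}]
We may assume $\delta<1/(2q)$. Call $x$ \emph{polarized} if $x_2\le1/q-(x_1-1/q)/(2q)$. For such $x$ we have $\Phi_\omega(x)=\kappa(F(x_1))$ and $\gamma(x)\ge(x_1-1/q)/2$.

Suppose first that $A_0$ is polarized and $U_0\ge Kn^{-1/3}$. Put $u_t=f^t(U_0)$ and $\epsilon_t=(nu_t^3)^{-1/4}$. Since $\Lambda>1$, there is $\Lambda_0>1$ with $u_t\ge\min\{\Lambda_0^tKn^{-1/3},c\}$. Therefore
\[
\sum_{t\le k_n}\epsilon_t\le CK^{-3/4}+o(1),
\]
which is at most $\delta/2$ for large $K$. Consider the events
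\[
\mathcal E_t=\big\{\|A_{t+1}-\kappa(F(Y_t))\|\le\epsilon_tf(U_t)\big\}.
\]
On $\mathcal E_t$ we have $|\log U_{t+1}-\log f(U_t)|\le2\epsilon_t$. Moreover $A_{t+1}$ is polarized, because $\frac1{q-1}-\epsilon_t\ge\frac{1+\epsilon_t}{2q}$.

As $f$ is increasing and concave with $f(0)=0$, it satisfies $|\log f(u)-\log f(u')|\le|\log u-\log u'|$. So on $\mathcal E_0\cap\dots\cap\mathcal E_{t-1}$ we have $|\log U_t-\log f^{t-s}(U_s)|\le\delta$ for all $s\le t$. In particular $n^{-1/3}\le u_t/2\le U_t\le2u_t$. By Lemma~\ref{lem:step} and $f(u)\ge cu$, the conditional probability that $\mathcal E_t$ then fails is at most
\[
C(nu_t)^{-2}(\epsilon_tu_t)^{-4}=C\epsilon_t^4 .
\]
Thus for large $K$ all the events $\mathcal E_t$, $t<k_n$, hold with probability at least $1-\delta/2$. On these events we also have $\|A_{t+1}^\perp\|\le C\epsilon_tu_t\le Cn^{-1/4}$.

It remains to reach such a state in a bounded number of steps, with probability $1-\delta/2$. By Lemma~\ref{lem:step} there is a constant $B$ such that, from any state, with probability at least $q^{1-q}/2$ the step is merging and has error at most $Bn^{-1/3}$. If $U_1\ge K'n^{-1/3}$, such a step puts $A_2$ within $Bn^{-1/3}$ of $\kappa(1/q+u)$ for some $u\ge f(U_1)\ge cK'n^{-1/3}$. For $K'$ large, $A_2$ is then polarized and $U_2\ge Kn^{-1/3}$. By Fact~\ref{fact:kick}, this two-step attempt succeeds with probability bounded below from any state. Repeat it a bounded number of times and apply the strong Markov property.
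\end{proof}

\section{Absence of cutoff when $\bs\le\beta<q$}\label{sec:below}

Here $q\ge3$. Let $\cU=\{x\in\cS:x_1\le\frac12(1/q+1/\beta)\}$. On $\cU$ we have $\Phi_\omega=\uu$ and $\gamma\ge c$. Lemmas~\ref{lem:step}, \ref{lem:clt} and~\ref{lem:smooth} therefore give
\begin{equation}\label{eq:U}
\max_{x\in\cU}Q(x,\cU^c)\le Cn^{-2},\qquad\max_{x,y\in\cU}\tv{Q^2(x,\cdot)-Q^2(y,\cdot)}\to0 .
\end{equation}

Next, from any initial state, with probability $1-o(1)$,
\begin{equation}\label{eq:align}
\|A_{t+1}-\kappa(F(Y_t))\|\le n^{-1/20}\qquad\text{for all }\lceil\log n\rceil\le t\le n .
\end{equation}
Indeed, the probability that one of the first $n+1$ errors in Lemma~\ref{lem:step} exceeds $n^{-1/20}$ is $O(n\cdot n^{-4/3}\cdot n^{1/5})=o(1)$. With probability $1-o(1)$, one of the first $\lceil\log n\rceil$ steps is merging. From then on, by~\eqref{eq:merge} and induction, the second coordinate is at most $1/q+n^{-1/20}<1/\beta$. If the second coordinate of $A_0$ is at most $1/\beta$, then~\eqref{eq:align} holds from $t=0$.

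On the event~\eqref{eq:align} we have $\|A_{t+1}^\perp\|\le2n^{-1/20}$. In the martingale arguments of this section we tacitly stop when this bound fails, at a total cost of $o(1)$ in probability. Lemma~\ref{lem:clt} thus applies whenever $Y_t$ is near a fixed point.

\subsection{The point $\beta=\bs$}

We define $\cT$ as the sum over $j\in\Z$ of independent passage times from $j+1$ to $j$ of $dZ_s=-Z_s^2ds+dB_s$. The scale function and speed measure give
\[
\E\cT=2\iint_{x<y}e^{2(x^3-y^3)/3}\,dx\,dy=\sqrt{2\pi}\int_0^\infty h^{-1/2}e^{-h^3/6}\,dh<\infty .
\]
By Girsanov's theorem, each summand has no atoms and charges every interval in $(0,\infty)$. The same then holds for $\cT$. So its tail is continuous and decreases strictly from $1$ to $0$.

\begin{proof}[Proof of Theorem~\ref{thm:profile}(iv)]
Let $a_2=-F''(a)/2>0$ and $T=(a_2^2v(a))^{-1/3}\cT$. By Brownian scaling, $T$ is the passage time from $+\infty$ to $-\infty$ of
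\begin{equation}\label{eq:ric}
dZ_s=-a_2Z_s^2\,ds+\sqrt{v(a)}\,dB_s .
\end{equation}
Let $\tau$ be the hitting time of $\cU$. We claim that
\begin{equation}\label{eq:hit}
\max_x\Pr\nolimits_x(\tau>sn^{1/3})\to\Pr(T>s).
\end{equation}
Given this, \eqref{eq:U} implies $\pi(\cU)\to1$ and $\max_{x\in\cU}\tv{Q^2(x,\cdot)-\pi}\to0$. By the strong Markov property,
\[
\max_x\Pr\nolimits_x(\tau>t)-o(1)\le\bar d(t)\le\max_x\Pr\nolimits_x(\tau>t-2)+o(1),
\]
and the theorem follows. We now prove~\eqref{eq:hit}.

\emph{Inside the bottleneck.} Let $\hat Z_t=n^{1/3}(Y_t-a)$. Its increment is $n^{1/3}(F(Y_t)-Y_t)+n^{-1/6}\xi_{t+1}$. By Lemma~\ref{lem:clt}, while $\hat Z_t$ is bounded, the conditional first, second and fourth moments of the increment are
\[
n^{-1/3}(-a_2\hat Z_t^2+o(1)),\qquad n^{-1/3}(v(a)+o(1)),\qquad O(n^{-2/3}).
\]
By the diffusion approximation theorem~\cite[Theorem 7.4.1]{EK}, if $\hat Z_0\to z$, then $\hat Z_{\lfloor sn^{1/3}\rfloor}$ converges to~\eqref{eq:ric} up to the exit from any bounded interval. The limit does not explode upwards, and it crosses a level as soon as it hits it. So for $z\in[-K,K]$, the rescaled time to reach $(-\infty,-K]$ converges weakly to the passage time from $z$ to $-K$. Taking $z=K$ and letting $K\to\infty$ gives the lower bound in~\eqref{eq:hit}.

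\emph{Outside the bottleneck.} Fix a small constant $\delta_0$. Let $y$ be a level with $\delta=|y-a|\in[n^{-1/3},\delta_0]$, and suppose $Y_t\le y$ at a stopping time $t$. While $|Y-y|<\delta/2$, the increments of $Y$ have conditional mean at most $-c\delta^2$ and conditional variance at most $C/n$. By Doob's inequality, their martingale part stays below $\delta/2$ for $\lceil1/(c\delta)\rceil$ steps, except with probability $C/(n\delta^3)$. In that case $Y$ cannot leave the strip upwards, and it falls to $y-\delta/2$ or below within these steps.

Apply this along geometric sequences of levels, from $a+\delta_0$ down to $a+Kn^{-1/3}$, and from $a-Kn^{-1/3}$ down to $a-\delta_0$. The two descents take at most $Cn^{1/3}/K$ steps, except with probability $C/K^3$. On the event~\eqref{eq:align}, Fact~\ref{fact:F} shows that $Y$ gets below $a+\delta_0$ in $O(\log n)$ steps. It also shows that $\cU$ is reached $O(1)$ steps after $Y\le a-\delta_0$. The passage time from $z\le K$ to $-K$ is stochastically smaller than $T$. Hence
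\[
\limsup_n\max_x\Pr\nolimits_x(\tau>sn^{1/3})\le\Pr(T\ge s-C/K)+C/K^3 .
\]
Letting $K\to\infty$ proves~\eqref{eq:hit}.
\end{proof}

\subsection{The range $\bs<\beta<q$}

\begin{proof}[Proof of Theorem~\ref{thm:profile}(iii)]
We first show that the chain leaves a small fixed neighborhood of $a_*$ quickly. Let $D_t=\sqrt n\,|Y_t-a_*|$, with $Y_t$ in that neighborhood. If $D_t\ge1$, then $F'(a_*)>1$, Lemma~\ref{lem:clt}(a) and Jensen's inequality give $\E[D_{t+1}\mid A_t]\ge D_t+c$. If $D_t\le1$, then Lemma~\ref{lem:clt}(b) gives
\[
\E[D_{t+1}\mid A_t]=\E_Z\big|F'(a_*)D_t+\sqrt{v(a_*)}\,Z\big|+o(1)\ge D_t+c .
\]
Since $D_t\le\sqrt n$, the expected exit time is $O(\sqrt n)$. After the exit, on the event~\eqref{eq:align}, the chain reaches $\cU\cup\cO$ in $O(1)$ steps.

Let $T=2\lceil n^{2/3}\rceil$. By~\eqref{eq:stayO} and~\eqref{eq:U}, from any initial state $A_{T/2}\in\cU\cup\cO$ with probability $1-o(1)$. By~\eqref{eq:U}, the laws $Q^{T/2}(x,\cdot)$ with $x\in\cU$ are all within $o(1)$ of one law $\nu_{\cU}$ supported on $\cU$. By Lemmas~\ref{lem:well} and~\ref{lem:smooth}, the same holds for $\cO$, with a law $\nu_{\cO}$. So every row of $Q^t$ with $t\ge T$, and also $\pi$, is uniformly within $o(1)$ of a convex combination of $\nu_{\cU}$ and $\nu_{\cO}$. The chance of leaving either set in $2nT=o(n^2)$ steps is $o(1)$. Therefore
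\begin{equation}\label{eq:plateau}
\bar d(t)=\max\{\pi(\cU),\pi(\cO)\}+o(1)=w_n+o(1)\qquad(T\le t\le2nT).
\end{equation}

Let $1>\lambda_2\ge\lambda_3\ge\dots\ge0$ be the eigenvalues of $Q$. In the span of the top three eigenfunctions, choose $\phi$ with $\|\phi\|=1$ and $\nu_{\cU}\phi=\nu_{\cO}\phi=0$. Then $\|Q^T\phi\|=o(1)$. Expanding
\[
(Q^T-1)(Q^T-\lambda_2^T)(Q^T-\lambda_3^T)\phi=0
\]
gives $(\lambda_2\lambda_3)^T\le7\|Q^T\phi\|$, so $\lambda_3^T\to0$. Since $\min\pi\ge e^{-Cn}$, we get $\lambda_3^{nT}/\min\pi\to0$. The spectral decomposition now shows that
\[
\frac{Q^t(x,y)}{\pi(y)}=1+\lambda_2^t\phi_2(x)\phi_2(y)+o(1)
\]
uniformly in $x,y$ and $t\ge nT$, where $\phi_2$ is the normalized second eigenfunction. Hence $\bar d(t)=K_n\lambda_2^t+o(1)$ for $t\ge nT$, with $K_n$ independent of $t$.

Comparing with~\eqref{eq:plateau} at $t=nT$ and $t=2nT$ gives $\lambda_2^{nT}\to1$ and $K_n=w_n+o(1)$. For fixed $n$, the second eigenvalues of $P$ and $Q$ are the limits of $d(t)^{1/t}$ and $\bar d(t)^{1/t}$. They are equal by Lemma~\ref{lem:proj}, because $\lambda_2>1-1/q$. So $\trel=1/(1-\lambda_2)\gg nT$, and the claim follows.
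\end{proof}

\section{Absence of cutoff for the critical Ising model}\label{sec:ising}

Let $\beta=q=2$. We track the magnetization $M=2Y-1\in[0,1]$, and a prime on a state variable denotes its value one step later. Put $\vartheta=g((1+M)/2)$. By Fact~\ref{fact:F},
\[
\vartheta=M-M^2/3+O(M^3),\qquad cM\le\vartheta\le M-cM^2 .
\]
We have $M'=|\vartheta+D|$ with $D=\Delta+S$. Here $\Delta=L/n-\vartheta$, and $nS$ is the sum of the sizes of the small components with independent uniform signs. As in Lemma~\ref{lem:step},
\begin{equation}\label{eq:D4}
\E\Delta^4+\E D^4\le C\big(n\max\{M,n^{-1/3}\}\big)^{-2}.
\end{equation}

\subsection{The diffusion limit}

\begin{lemma}\label{lem:cube}
We always have $|\E M'^3-\vartheta^3|\le C/n$. If $M\ge n^{-1/3}$, then $|\E D|\le C/(nM^2)$. If $M\to0$ and $nM^3\to\infty$, then
\[
\E D^2\sim\frac2{nM},\qquad\E M'^3-\vartheta^3\sim\frac3n .
\]
\end{lemma}
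\begin{proof}
For $M<n^{-1/3}$ the first bound follows from~\eqref{eq:D4}, so let $M\ge n^{-1/3}$. Apply Lemma~\ref{lem:rath} to the larger class, for which $\varphi(y)=My^2-(1-M)y^3+O(y^4)$. Expand about $\vartheta$ for the giant and about $0$ for the small components. With $\epsilon=n^{-1}(nM^3)^{-1/2}$, Lemma~\ref{lem:rg}(a) gives
\begin{equation}\label{eq:bias}
\varphi'(\vartheta)\,\E\Delta+\tfrac12\varphi''(\vartheta)\,\E\Delta^2+\frac{M\,\E R_2}{n^2}=-\frac{1+M}{2n}+O(\epsilon).
\end{equation}
Here $\varphi'(\vartheta)=-M^2+O(M^3)$ and $\frac12\varphi''(\vartheta)=-2M+O(M^2)$. By~\eqref{eq:phi}, $\varphi'(\vartheta)\le-cM^2$ for all $M$. Hence $|\E D|=|\E\Delta|\le C/(nM^2)$. The first bound now follows from
\begin{equation}\label{eq:cube}
\E M'^3=\vartheta^3+3\vartheta^2\E D+3\vartheta\E D^2+O(\epsilon).
\end{equation}

Now let $M\to0$ and $nM^3\to\infty$. Lemma~\ref{lem:rg}(b), with the uniform integrability from (a), gives $\E\Delta^2\sim1/(nM)$, and $\E R_2\sim n/(2M)$ for each of the two classes. Thus $\E D^2\sim2/(nM)$. Equation~\eqref{eq:bias} gives $\E\Delta\sim-1/(nM^2)$. So in~\eqref{eq:cube} the two middle terms are asymptotic to $-3/n$ and $6/n$.
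\end{proof}

By the lemma, we can fix $K\ge1$ such that $n(\E M'^3-\vartheta^3)\ge2$ whenever $n$ is large and $Kn^{-1/3}\le M\le n^{-1/5}$. Set
\[
h=n^{-1/4},\qquad\hat M=\max\{M,Kn^{-1/3}\},\qquad y=n^{1/4}\hat M,\qquad V=y^3 .
\]

\begin{lemma}\label{lem:diff}
From any initial state, $\E V_t\le C(1+(th)^{-3})$. If $V_0\to u\in[0,\infty)$, then $(V_{\lfloor s/h\rfloor})_{s\ge0}$ converges weakly to the solution of~\eqref{eq:sde} started at $u$.
\end{lemma}
\begin{proof}
\emph{Drift.} Define $b=b_n(M)$ by $\E[V'-V]=h\,(b-n(M^3-\vartheta^3))$. Thus
\[
b=\begin{cases}n(\E\hat M'^3-\vartheta^3)&\text{if }M\ge Kn^{-1/3};\\ n\E\hat M'^3-K^3+n(M^3-\vartheta^3)&\text{otherwise.}\end{cases}
\]
Lemma~\ref{lem:cube} gives $b\le C$ in both cases. For bounded $V$ we also have $b\ge c$. In the first case this holds by the choice of $K$. In the second, Fact~\ref{fact:kick} gives $n\E\hat M'^3-K^3\ge7K^3c_K$. For $V$ in a compact subset of $(0,\infty)$ we have $\Pr(\hat M'\ne M')\to0$, so $b\to3$ uniformly.

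The term $n(M^3-\vartheta^3)$ equals $V^{4/3}+o(1)$ for bounded $V$, and is always at least $cnM^4$. Therefore
\begin{equation}\label{eq:lyap}
\E V'\le V+h(C-cV^{4/3}).
\end{equation}
By Jensen's inequality, $(\E V_t)^{-1/3}$ grows by at least $ch$ per step while $\E V_t$ exceeds a large constant, and $\E V_t$ never grows by more than $Ch$ in a step. This proves the first claim.

\emph{Generator.} We show that for $\phi\in C_c^\infty([0,\infty))$, uniformly over all states,
\begin{equation}\label{eq:gen}
h^{-1}\E[\phi(V')-\phi(V)]=(b-V^{4/3})\phi'(V)+9V\phi''(V)+o(1).
\end{equation}
Let $\phi$ be supported in $[0,R]$. If $V\ge2R$, then $\phi(V')\ne0$ forces $|D|\ge cn^{-1/4}$. By~\eqref{eq:D4} this has probability $O(n^{-1/3})=o(h)$. If $V\le2R$, put $w=y'-y$, so that $V'-V=3y^2w+3yw^2+w^3$. Taylor's formula gives
\[
\phi(V')-\phi(V)=\phi'(V)(V'-V)+\tfrac92\phi''(V)y^4w^2+O(y^3|w|^3+w^4),
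\]
which is trivially true also for $|w|>1$. By~\eqref{eq:D4}, $\E w^4\le Ch^2/y^2$. Since $y\ge h^{1/3}$, the error term has mean $O(h^{4/3})$. The same bound gives $y^4\E w^2\le CVh$. For $V$ bounded away from $0$, Lemma~\ref{lem:cube} gives $y^4\E w^2=(2V+o(1))h$. Together these prove~\eqref{eq:gen}.

\emph{Time spent near $0$.} For small $\delta$, choose $\phi$ vanishing on $[\sqrt\delta,\infty)$, with $0\le\phi'\le1$, $\phi'=1$ on $[0,\delta]$, and $|u\phi''(u)|\le C/\log(1/\delta)$. The right side of~\eqref{eq:gen} is then at least $c1_{V\le\delta}-C/\log(1/\delta)-o(1)$. Summing over time,
\[
\limsup_n\ h\sum_{t<s/h}\Pr(V_t\le\delta)\le C\Big(\sqrt\delta+\frac s{\log(1/\delta)}\Big).
\]
So in time averages of~\eqref{eq:gen} we may replace $b$ by $3$, with an error that vanishes in $L^1$.

\emph{Conclusion.} By~\eqref{eq:lyap}, $V_t-Cht$ is a supermartingale, which gives compact containment. Since~\eqref{eq:gen} is bounded, the rescaled processes are tight~\cite[Theorems 3.9.1 and 3.9.4]{EK}. Every limit solves the martingale problem for~\eqref{eq:sde}. Its solution is unique by the Yamada--Watanabe theorem.
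\end{proof}

\subsection{Convergence in total variation}

\begin{lemma}\label{lem:couple}
Consider two copies with $n^{1/4}M_0\to y_0$ and $n^{1/4}\tilde M_0\to y_0$, where $0<y_0<\infty$. They can be coupled so that they meet within $o(n^{1/4})$ steps with probability $1-o(1)$.
\end{lemma}
\begin{proof}
Let $\mathcal R=\{M:|n^{1/4}M-y_0|\le\eta\}$, where $\eta\le y_0/2$ is chosen later. Constants may depend on $y_0$. We first show that for fixed $B$,
\begin{equation}\label{eq:local}
\Pr(M'=M^*)\ge c_Bn^{-5/8}\quad\text{for all states }M\in\mathcal R\text{ and }M^*\text{ with }|M^*-M|\le Bn^{-3/8}.
\end{equation}
By Lemma~\ref{lem:rg} and~\eqref{eq:iso} below, the following hold with probability at least $1/2$. We have $|L-nM|\le Cn^{5/8}$, and there are at least $cn$ isolated vertices. The sizes of the other small components have sum of squares of order $n^{5/4}$ and sum of cubes at most $Cn^{7/4}$.

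Condition on such a graph. By the Berry--Esseen theorem, the signed sum of those other components is within $Cn^{-1/8}$, in Kolmogorov distance, of a centered normal with standard deviation of order $n^{5/8}$. So for a large constant $B'$, it lies within $B'\sqrt n$ of $nM^*-L$ with probability at least $n^{-1/8}$. The isolated vertices then supply the exact remainder with probability at least $c/\sqrt n$; the parity is right because $nM^*\equiv n\pmod2$. This proves~\eqref{eq:local}.

Let $J=n^{3/8}(M-\tilde M)$. While both copies are in $\mathcal R$, we have $|J|\le2\eta n^{1/8}$. Move them independently when $|J|>B$, and by a maximal coupling when $|J|\le B$. In the latter case~\eqref{eq:local}, with $B+1$ in place of $B$, shows that they meet with probability at least some $c_B'>0$.

On $\mathcal R$ we have $\E M'-M=O(n^{-1/2})$. This follows from Lemma~\ref{lem:cube}, since the absolute value in $M'=|\vartheta+D|$ changes the mean by at most $2\E D^4/\vartheta^3=O(n^{-3/4})$. So under independent moves $J'-J$ has mean $O(n^{-1/8})$ and variance at least $c$. Its fourth moment is bounded under any coupling. Now use $\sqrt{|1+w|}\le1+w/2-w^2/8+C|w|^3$, which holds for all real $w$. For $|J|>B$ it gives
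\[
\E\sqrt{|J'|}-\sqrt{|J|}\le Cn^{-1/8}|J|^{-1/2}-c|J|^{-3/2}+C|J|^{-5/2}\le-\tfrac c2|J|^{-3/2},
\]
once $B$ is large and $\eta$ is small.

Let $\Gamma=(B_1+\sqrt{|J|})1_{J\ne0}$. For a large constant $B_1$, its drift on $\{0<|J|\le B\}$ is at most $-c_B'B_1+\sqrt{B+C}\le-1$. So its drift is at most $-cn^{-3/16}$ until the copies meet or one of them leaves $\mathcal R$. As $J_0=o(n^{1/8})$, this takes expected time at most $Cn^{3/16}\Gamma_0=o(n^{1/4})$. By Lemma~\ref{lem:diff}, the probability that either copy leaves $\mathcal R$ in $o(n^{1/4})$ steps is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}(v)]
Under $\pi$, the variable $n^{1/4}M$ converges to the law on $[0,\infty)$ with density proportional to $e^{-y^4/12}$~\cite{EN}. Thus $V\Rightarrow\varpi$, and by Lemma~\ref{lem:diff} the law $\varpi$ is invariant for~\eqref{eq:sde}. Let $\Psi(s)=\sup_u\tv{p_s(u,\cdot)-\varpi}$. Total variation is lower semicontinuous under weak convergence, so $\liminf\bar d(\lfloor s/h\rfloor)\ge\Psi(s)$.

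For the upper bound, suppose $V_0\to u$ and $t_nh\to s$, and fix a small $\delta>0$. Let the function $0\le\phi_n\le1$ attain the distance to stationarity at time $t_n$. By Lemma~\ref{lem:couple}, the functions $Q^{\lfloor\delta/h\rfloor}\phi_n$ are asymptotically equicontinuous in $V$ on compact subsets of $(0,\infty)$. Along a subsequence they converge locally uniformly to a continuous $\phi:(0,\infty)\to[0,1]$. Put $\phi(0)=1$. As $\varpi(\{0\})=0$, Lemma~\ref{lem:diff} gives, along this subsequence,
\[
\limsup_n\tv{Q^{t_n}(A_0,\cdot)-\pi}\le p_{s-\delta}\phi(u)-\varpi\phi\le\Psi(s-\delta).
\]
From arbitrary initial states, $V_{\lfloor\delta/h\rfloor}$ is tight by Lemma~\ref{lem:diff}. Hence $\limsup\bar d(\lfloor s/h\rfloor)\le\Psi(s-2\delta)$.

It remains to study $\Psi$. Near $0$ the solution of~\eqref{eq:sde} behaves as a squared Bessel process of dimension $2/3$. It is a regular diffusion on $[0,\infty)$, reflecting at $0$, with speed measure proportional to $\varpi$. It therefore has positive, jointly continuous transition densities with respect to $\varpi$~\cite[Section 4.11]{IM}. By Scheff\'e's lemma, $(s,u)\mapsto p_s(u,\cdot)$ is continuous in total variation for $s>0$.

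For each $r>0$ the family $\{p_r(u,\cdot)\}_{u\ge0}$ is tight, by Lemma~\ref{lem:diff}. Writing $p_s=p_rp_{s-r}$ then shows that $\Psi$ is continuous on $(0,\infty)$, which proves the convergence. Tightness and positivity also show that all the laws $p_r(u,\cdot)$ dominate a common measure of mass $c_r>0$. So $\Psi(s+r)\le(1-c_r)\Psi(s)$, and $\Psi$ decreases to $0$, strictly while it is positive. Finally $\Psi(0+)=1$, because $\varpi$ has no atoms.
\end{proof}

\section{Projection and smoothing}\label{sec:proj}

Both remaining lemmas use the isolated vertices. Let $I$ be their number in a set $B\subseteq[n]$, after a percolation step from any configuration. It dominates the corresponding count in $G(n,p)$, which has mean at least $e^{-\beta}|B|$ and variance at most $(1+\beta)|B|$. By Chebyshev's inequality,
\begin{equation}\label{eq:iso}
\Pr\big(I<e^{-\beta}|B|/2\big)\le\frac C{1+|B|},\qquad\text{and so}\qquad\E(1+I)^{-1/2}\le C(1+|B|)^{-1/2}.
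\end{equation}
Let $N$ be the vector of spin counts of $I$ independently colored vertices. Given $N_i+N_j$, the count $N_i$ is a symmetric binomial. By unimodality, its distance from its shift by one equals its largest atom. Hence, given $I$,
\begin{equation}\label{eq:mult}
\tv{\mathrm{Law}(N)-\mathrm{Law}(N+e_i-e_j)}\le C(1+I)^{-1/2}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
The lower bound holds because projection cannot increase the distance. For the upper bound, let $\nu$ be the law of $X_t$ when $X_0$ is obtained from $\sigma$ by a uniform permutation of the vertices. Both $\nu$ and $\mu$ are invariant under permutations of vertices and of spins. So $\tv{\nu-\mu}=\tv{Q^t(\alpha(\sigma),\cdot)-\pi}$, and it suffices to bound $\tv{P^t(\sigma,\cdot)-\nu}$.

Let $B_i=\sigma^{-1}(i)$. Both $P^t(\sigma,\cdot)$ and $\nu$ are invariant under permutations within each $B_i$. Their distance is therefore attained by a function $0\le\phi\le1$ that depends only on the spin counts in $B_1,\dots,B_q$. Put $c_u=|B_{\sigma(u)}|^{-1/2}$. We claim that for every configuration $\eta$ and every transposition $\tau=(u\,w)$,
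\begin{equation}\label{eq:swap}
|P^t\phi(\eta)-P^t\phi(\eta\circ\tau)|\le C(1-1/q)^{t-1}(c_u+c_w).
\end{equation}
By the symmetry of the complete graph, the difference on the left equals
\[
\E_\eta\big[P^{t-1}\phi(X_1)-P^{t-1}\phi(X_1\circ\tau)\big].
\]
For $t=1$, condition on the graph and on all spins except those of the isolated vertices other than $u$ and $w$. The count vectors of the blocks are then independent shifted multinomials. Applying $\tau$ either changes nothing, or adds fixed vectors $\pm(e_i-e_j)$ to the counts of $B_{\sigma(u)}$ and $B_{\sigma(w)}$. So~\eqref{eq:iso} and~\eqref{eq:mult} give~\eqref{eq:swap}. For $t>1$, the integrand vanishes when $X_1(u)=X_1(w)$, an event of probability at least $1/q$. Thus~\eqref{eq:swap} follows by induction.

By its cycle decomposition, every permutation is a product of transpositions in which each vertex occurs at most twice. Also $\sum_uc_u=\sum_i\sqrt{|B_i|}\le\sqrt{qn}$. Summing~\eqref{eq:swap} along such a product completes the proof.
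\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Lower semicontinuity gives $\liminf\tv{\nu_n-\nu_n'}\ge\tv{\nu-\nu'}$. For the converse, let $0\le\phi\le1$ attain $\tv{\nu_n-\nu_n'}$. View $\phi$ as a symmetric function of the spin counts, extended by zero to all $N\in\Z^q$ with sum $n$. Fix $\delta>0$, and let $\bar\phi(N)$ be the average of $\phi(N+w)$ over all $w\in\Z^q$ with zero sum and $\|w\|\le\delta\sqrt n$.

By~\eqref{eq:iso} with $B=[n]$ and~\eqref{eq:mult}, replacing $\phi$ by $\bar\phi$ changes its mean under $\nu_n$ or $\nu_n'$ by at most $C\delta$. The function $\bar\phi$ is symmetric, takes values in $[0,1]$, and is $C/\delta$-Lipschitz in $\sqrt n(A_1-x)$. Weak convergence is uniform over such bounded Lipschitz functions. Hence $\limsup\tv{\nu_n-\nu_n'}\le\tv{\nu-\nu'}+C\delta$. Let $\delta\to0$.
\end{proof}

\appendix
\section{Proofs of the preliminary facts}\label{app}

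\begin{proof}[Proof of Lemma~\ref{lem:rg}]
(a) If $\lambda=1-\gamma$, then $\E R_k\le C_km\gamma^{3-2k}$ and $\mathrm{Var}\,R_2\le\E R_4$ by~\cite[Lemma 3.2 and Theorem 4.1]{JL}. This suffices, since $\gamma^3m\ge1$.

If $\lambda=1+\gamma$, then~\cite[Theorem 5.13]{LNNP} gives
\[
\E L^k\le C_k(\gamma m)^k,\qquad\E R_k\le C_km\gamma^{3-2k},\qquad\E R_2^2\le C(m/\gamma)^2 .
\]
(For $\gamma$ bounded away from $0$ these bounds are classical.) Bollob\'as and Riordan~\cite{BoR17} proved that, for bounded $\gamma$,
\[
\Pr\big(|L-\theta m|\ge r\sqrt{m/\gamma}\big)\le Ce^{-cr^2}\qquad\text{for }0\le r\le\sqrt{\gamma^3m}.
\]
Deviations in this range contribute $O((m/\gamma)^2)$ to $\E(L-\theta m)^4$. By Cauchy--Schwarz, larger ones contribute at most $C(\gamma m)^4e^{-c\gamma^3m}=O((m/\gamma)^2)$.

If $|\lambda-1|<m^{-1/3}$, use that $L^k+R_k$ increases when edges are added, and compare with $\lambda=1+m^{-1/3}$.

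(b) The central limit theorem is due to Stepanov and to Pittel and Wormald; see~\cite{BoR12} for the whole range. For $\lambda<1$, the statement on $R_2$ is~\cite[Theorem 1.1]{JL}. For $\lambda>1$, condition on the vertex set of the giant. The rest is $G(m-L,p)$, conditioned on having no larger component. By (a), $m-L\sim m(1-\theta)$ and $1-p(m-L)\sim1-\lambda_*$ in probability, and $1-\lambda_*$ has order $\lambda-1$. So the conditioning event has probability $1-o(1)$, and the subcritical statement applies.

(c) This is Aldous's theorem~\cite[Corollary 2 and Proposition 4]{Ald}. The limit lists the excursion lengths of a reflected Brownian motion with parabolic drift. By Girsanov's theorem, the longest has unbounded support.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:F}]
For $x>1/\beta$ put $w=\beta g(x)$. Then
\[
\beta x=\frac w{1-e^{-w}}=1+\frac w2+\frac{w^2}{12}+O(w^4),\qquad\beta(x-g(x))=\frac w{e^w-1}<1 .
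\]
The function $w/(1-e^{-w})$ has derivative in $[1/2,1)$ and positive second derivative on $[0,\infty)$. Inverting it gives the stated bounds and the expansion. The formula for $g'$ follows by differentiating $g=x(1-e^{-\beta g})$.

The equation $F(x)=x$ becomes $\beta=w+qw/(e^w-1)$. The right side is strictly convex and unbounded, with value $q$ and slope $1-q/2$ at $w=0$. This gives the number of fixed points in each case. The remaining claims follow from $g'>1$, the strict concavity of $F$ above $1/\beta$, and the relations $F(1/\beta)=1/q$ and $F(1)<1$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:lin}]
For $y\ne a$, consecutive terms of $\rho^{-k}(F^k(y)-a)$ have positive ratio $1+O(|F^k(y)-a|)$. Since $F^k(y)\to a$ geometrically and locally uniformly, the claims on $\psi$ follow.

For $H$, let $f(u)=F(1/q+u)-1/q$. Recall that $f(u)=\Lambda u(1+O(u))$ and $|\log f(u)-\log f(u')|\le|\log u-\log u'|$. So consecutive terms of $\log f^k(\Lambda^{-k}w)$ differ by $O(\Lambda^{-k}w)$. Thus $H$ exists locally uniformly, exceeds $1/q$, and satisfies $H(\Lambda w)=F(H(w))$. Since $f(u)\le\Lambda u$, we have $H(w)\le1/q+w<a$ for small $w$. The functional equation then gives $H<a$ everywhere, and $H(w)\to a$ as $w\to\infty$.
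\end{proof}

\end{document}
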